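\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}

\title[Parabolic solutions for the planar $N$-centre problem]{Parabolic solutions for the planar $N$-centre problem: uniqueness and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the entire zero-energy solutions of
$$
\ddot x=-\sum_{i=1}^N\frac{m_i(x-c_i)}{|x-c_i|^{\alpha+2}},\qquad x\in\R^2\setminus\{c_1,\dots,c_N\},
$$
for $N\ge2$, arbitrary positive masses and every $\alpha\in(0,2)$. A homotopy class with prescribed asymptotic directions contains at most one solution, and we give a necessary and sufficient condition for it to contain one. The condition reduces to a bound on the number of loops around a single centre exactly when $1/(2-\alpha)$ is an integer, as in the Newtonian case. For $\alpha\in[1,2)$, every partition of the centres is realized by infinitely many self-intersection free solutions between any two directions, equal or not, except for backscattering in Euler's problem. This fails for every $\alpha<1$.
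\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

A particle attracted by a set $\Sigma=\{c_1,\dots,c_N\}$ of fixed points of the plane, with masses $m_i>0$, moves according to
\begin{equation}\label{eqmain}
\ddot x=\nabla V(x),\qquad V(x)=\sum_{i=1}^N\frac{m_i}{\alpha|x-c_i|^\alpha},\qquad x\in\R^2\setminus\Sigma .
\end{equation}
We take $\alpha\in(0,2)$ and $N\ge2$, and we set
$$
\kappa=\frac1{2-\alpha},\qquad \mu=\frac1{2\kappa}=1-\frac\alpha2 .
$$
A solution is \emph{parabolic} if $\frac12|\dot x|^2=V(x)$. Solutions are always collision-free, and they are identified up to time translation. With a single centre, every entire parabolic solution sweeps the angle $2\pi\kappa$.

Boscaggin, Dambrosio and Papini \cite{BDP} proved that several centres produce every scattering angle. Namely, let $\alpha\in[1,2)$, let $\xi^-\ne\xi^+$ be two directions, and fix a partition of $\Sigma$ into two nonempty sets. Then there is a self-intersection free parabolic solution with asymptotic directions $\xi^\pm$ which separates the two sets. They suggested that other homotopy classes should be realized too, by scattering, semi-bounded and bounded solutions. Our aim is to determine all of these solutions.

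Let $D$ be the closed disc obtained by adding to $\R^2$ the circle $\mathbb S^1$ of directions. Paths from $\xi^-$ to $\xi^+$, and their homotopies with fixed endpoints, are taken in $D\setminus\Sigma$. For self-intersection free solutions the answer is the following.

\begin{theorem}\label{thsimple}
Let $N\ge2$.
\begin{itemize}
\item[(i)] Let $\alpha\in[1,2)$ and $\xi^-,\xi^+\in\mathbb S^1$, possibly equal. Let $\gamma$ be a self-intersection free path from $\xi^-$ to $\xi^+$ with centres on both of its sides. Then exactly one parabolic solution of \eqref{eqmain} is homotopic to $\gamma$, and it is self-intersection free. The only exception occurs when $\alpha=1$, $\xi^-=\xi^+$ and $\gamma$ encloses exactly one centre; in that case there is none.
\item[(ii)] For $\alpha\in[1,2)$, any $\xi^\pm$ and any partition, infinitely many self-intersection free parabolic solutions go from $\xi^-$ to $\xi^+$ and separate $\Sigma$ according to the partition. The only exception is $\alpha=1$, $N=2$, $\xi^-=\xi^+$, when there is none.
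\item[(iii)] For every $\alpha\in(0,1)$ there are masses, centres and a nonempty open set of pairs $(\xi^-,\xi^+)$ which are joined by no parabolic solution at all.
\end{itemize}
\end{theorem}

To describe arbitrary solutions we pass to the universal covering. We identify $D\setminus\Sigma$ with $(\Hy\cup\Omega)/\Gamma$, where $\Hy$ is the hyperbolic disc, $\Gamma$ is a Fuchsian group with $N$ cusps and one funnel, and $\Omega\subset\partial\Hy$ is its domain of discontinuity (see Subsection \ref{sscover}). This is only a topological model, independent of the masses and of $\alpha$. Let $P\subset\partial\Hy$ be the set of parabolic fixed points of $\Gamma$, and let $E=\partial\Hy\setminus P$. The points of $P$ lie above the centres. Each component of $\Omega$ is a line covering $\mathbb S^1$, parametrized by the polar angle. The homotopy classes of paths from $\xi^-$ to $\xi^+$ are the $\Gamma$-orbits of pairs $(a,b)\in\Omega^2$ above $(\xi^-,\xi^+)$. The points of $E\setminus\Omega$ encode infinite itineraries among the centres.

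A pair $(a,b)\in E^2$ is \emph{realized} if a lifted entire parabolic solution goes from $a$ to $b$. It is \emph{short} if $a=b$, or if $a,b$ lie in the same component of $\Omega$ at angular distance at most $2\pi\kappa$.

For $v\in P$, let $T_v\in\Gamma$ be the deck transformation given by one counterclockwise turn around $v$. Let $z_v$ be a M\"obius map onto the upper half-plane which sends $v$ to $\infty$ and conjugates $T_v$ to $z\mapsto z+1$. We set
$$
|a-b|_v=|z_v(a)-z_v(b)| .
$$
This number counts loops around a single centre. Indeed, for $j\ge1$, the hyperbolic geodesic from $a$ to $b$ crosses its image under $T_v^j$ exactly when $j<|a-b|_v$, and such a crossing closes a loop making $j$ turns around the centre below $v$.

Finally, for each $\psi\in\R$ there is exactly one lifted parabolic solution ejected from $v$ at the angle $\psi$. Let $e_v(\psi)\in\partial\Hy\setminus\{v\}$ be its other endpoint, which belongs to $P$ if the solution ends in a collision. We shall see that $z_v\circ e_v$ is strictly increasing. Its generalized inverse is
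\begin{equation}\label{defphi}
\varphi_v(a)=\sup\{\psi:\ z_v(e_v(\psi))\le z_v(a)\}.
\end{equation}
Up to the action of $\Gamma$ and additive constants, there are only $N$ such functions. Our main result reads as follows.

\begin{theorem}\label{thmain}
Let $N\ge2$ and $\alpha\in(0,2)$. Every lifted entire parabolic solution of \eqref{eqmain} tends to a point $a\in E$ as $t\to-\infty$ and to a point $b\in E$ as $t\to+\infty$, and it is uniquely determined by $(a,b)$. An end lies in $\Omega$ if and only if the corresponding half of the solution is unbounded. Moreover, the following holds for $(a,b)\in E^2$.
\begin{itemize}
\item[(i)] The pair is realized if and only if it is not short and
\begin{equation}\label{crit}
|\varphi_v(a)-\varphi_v(b)|<2\pi\kappa\qquad\text{for every }v\in P .
\end{equation}
\item[(ii)] Let $\kappa=k$ be an integer, that is, $\alpha=1,\frac32,\frac53,\dots$ Then the pair is realized if and only if it is neither short nor bouncing and
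$$
|a-b|_v<k\qquad\text{for every }v\in P .
$$
\item[(iii)] Let $k<\kappa<k+1$ with $k$ an integer. A pair which is not short is realized if $|a-b|_v\le k$ for every $v$. It is not realized if $|a-b|_v\ge k+1$ for some $v$.
\end{itemize}
\end{theorem}

In (ii), a pair is called \emph{bouncing} if there is a sequence $(v_j)_{j\in\Z}$ in $P$ with $v_0\ne v_1$ and $v_{j+1}=T_{v_j}^{\pm k}v_{j-1}$ (with arbitrary signs), which tends to $a$ as $j\to-\infty$ and to $b$ as $j\to+\infty$. Such pairs describe periodic collision-reflection motions. Neither of their ends lies in $\Omega$, so they play no role for scattering or semi-bounded solutions.

In the range left undecided by (iii) one has to use (i), and we have no explicit formula for the functions $\varphi_v$. Some non-topological information is unavoidable there. For every non-integer $\kappa$, Proposition \ref{prflip} gives two topologically equivalent pairs, neither of them short, of which only one is realized.

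For the exponents $\alpha=2-2/k$, the classification can be stated as a coding. Two paths with the same endpoints are \emph{homotopic modulo $k$} if they are homotopic up to inserting or deleting $k$-fold turns around single centres. The classes modulo $k$ with given endpoints correspond to the elements of the free product of $N$ copies of $\Z_k$.

\begin{theorem}\label{thmod}
Let $\alpha=2-2/k$ with $k\ge2$ an integer. A class modulo $k$ of paths from $\xi^-$ to $\xi^+$ contains at most one parabolic solution, and none if it contains a short class. Every other class contains exactly one, provided that $\xi^+\ne\xi^-$ if $k$ is even, and that $\xi^+$ avoids a countable set depending on $\xi^-$ if $k$ is odd.
\end{theorem}

For $\alpha=1$ and $\xi^-\ne\xi^+$ this has a concrete meaning. Draw disjoint half-lines from the centres, with directions different from $\xi^\pm$ and from each other. Record the order in which a solution crosses them, and cancel equal adjacent letters. This gives a bijection between the parabolic solutions from $\xi^-$ to $\xi^+$ and the finite words in $N$ letters without equal adjacent letters, with exactly two words omitted. The omitted words are those of the two arcs of $\mathbb S^1$ joining $\xi^-$ to $\xi^+$.

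The closest earlier classification is due to Klein and Knauf \cite{KK}. They treat Newtonian centres at positive energy through a negatively curved double branched covering, and the proof of Theorem \ref{thmod} follows their idea. Bolotin and Kozlov \cite{BK} use coverings of higher order and the conical nature of the singularities to construct compact chaotic sets, also at zero energy. Sufficient topological conditions for collision-free periodic minimizers are given in \cite{BC,Cas,Yu}. Uniqueness is deduced from negative curvature, for particular classes at positive energy, in \cite{Bar,BC}. The role of the angle $2\pi\kappa$ in excluding collisions is known from \cite{ST}; see \cite{Mon} for the point of view of metric cones. Theorem \ref{thsimple}(i) has an analogue for hyperbolic cone-surfaces in \cite{TWZ}. Scattering solutions for related models are constructed in \cite{BC2,BDT,CY,LY}. As far as we know, the uniqueness of parabolic scattering solutions, the necessary and sufficient conditions above, and the infinite multiplicity for each partition are new.

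For the proof we complete the universal covering with respect to the Jacobi metric. A strong force penalization, a device also used in \cite{BDT}, shows that the resulting space is CAT(0). Each pair which is not short is then joined by a unique generalized solution. Whether it has collisions is decided by comparing its ends with those of the ejection solutions, in the spirit of kneading theory \cite{MT}.

\subsection{Plan of the paper}
Section \ref{sez2} deals with the Bolza problem. Section \ref{sez3} contains the proofs of Theorem \ref{thmain} and of Theorem \ref{thsimple}(i)--(ii), and Section \ref{sez4} those of the remaining statements. We work with the equation $\ddot x=\nabla U(x)$, where $U\in C^\infty(\R^2\setminus\Sigma)$ is positive and, as in \cite{BDP},
\begin{gather}
U(x)=\frac{m_i}{\alpha|x-c_i|^\alpha}+U_i(x),\qquad U_i\text{ smooth near }c_i,\label{using}\\
U(x)=\frac{m}{\alpha|x|^\alpha}+W(x),\qquad |W|+|x||\nabla W|=O(|x|^{-\beta})\ \text{ as }|x|\to\infty,\label{uinf}
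\end{gather}
with $m_i,m>0$ and $\beta>1+\alpha/2$. Theorems \ref{thsimple}(i)--(ii), \ref{thmain} and \ref{thmod} hold whenever, in addition,
\begin{equation}\label{curv}
\Delta\log U>0 .
\end{equation}
The potential $V$ satisfies \eqref{using} and \eqref{uinf} with $\beta=\alpha+1$. It also satisfies \eqref{curv}: if $p_i$ is the ratio between the $i$-th summand of $V$ and $V$, then
$$
\Delta\log V=\alpha^2\sum_{i<j}p_ip_j\frac{|c_i-c_j|^2}{|x-c_i|^2|x-c_j|^2}.
$$
Without \eqref{curv} we do not claim uniqueness, but we still obtain existence for all the potentials considered in \cite{BDP}.

\begin{theorem}\label{thgen}
Let $U>0$ satisfy \eqref{using} and \eqref{uinf} with $\alpha\in[1,2)$, and let $k=\lfloor\kappa\rfloor$. Let $(a,b)\in\Omega^2$ lie above two distinct directions. If $(a,b)$ is not short and $|a-b|_v<k$ for every $v$, then it is realized. The solution can be chosen self-intersection free if the class contains a self-intersection free path. In particular, Theorem \ref{thsimple}(ii) holds for $U$ when $\xi^-\ne\xi^+$.
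\end{theorem}

\section{Parabolic solutions of the Bolza problem}\label{sez2}

Up to parametrization, parabolic solutions are the geodesics of the Jacobi metric $g=2U|dx|^2$. Its curvature is $-\Delta\log U/(4U)$, which is negative under \eqref{curv}.

\subsection{Some preliminary estimates}
Here \eqref{curv} is not used. Take polar coordinates $(r,\theta)$ either around the origin, for large $r$, or around a centre, for small $r$. Write $U=r^{-\alpha}e^f$. In both cases $f$ has a finite limit, and
\begin{equation}\label{cone}
g=2e^f(d\varrho^2+\mu^2\varrho^2d\theta^2),\qquad\varrho=r^\mu/\mu .
\end{equation}
Let $\chi$ be the angle from the radial direction to the velocity, and let $'$ denote the derivative with respect to $\tau$, where $d\tau=|dx|/r$. The Euclidean curvature of a parabolic solution is the normal derivative of $\frac12\log U$. This gives
\begin{equation}\label{polar}
(\log r)'=\cos\chi,\qquad\theta'=\sin\chi,\qquad\chi'=-\mu\sin\chi+\varepsilon,
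\end{equation}
where $\varepsilon=\frac12(\cos\chi\,\partial_\theta f-r\sin\chi\,\partial_rf)$. At infinity, $\varepsilon=O(r^{-\nu})$ with $\nu=\beta-\alpha>\mu$. Near a centre, $\varepsilon$ and its derivatives in $\theta,\chi$ are $O(r^\alpha)$. Fix $K>1+\max|c_i|$ and a small $r_0>0$ such that $|\varepsilon|\le\mu/2$ for $|x|\ge K$ and for $|x-c_i|\le r_0$. In these regions
\begin{equation}\label{virial}
(\cos\chi)'=\mu\sin^2\chi-\varepsilon\sin\chi\ge\mu/4\qquad\text{whenever }|\cos\chi|\le1/2 .
\end{equation}

\begin{lemma}\label{leinf}
There is $C>0$ such that the following holds for parabolic solutions and for every $R\ge K$.
\begin{itemize}
\item[(a)] The function $r=|x|$ has no local maximum in $\{r\ge K\}$. If $r=R$ and $\dot r\ge0$ at some instant, the solution \emph{escapes}: afterwards $r$ increases to $+\infty$, $\sin\chi\to0$, and $\theta$ has a limit $\theta_\infty$, with
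\begin{equation}\label{tail}
|\theta-\theta_\infty|\le C(R/r)^\mu .
\end{equation}
A solution which starts in $\{r>K\}$ and does not escape reaches $\{r=K\}$.
\item[(b)] Along an arc in $\{r\ge R\}$, the values of $\theta$ at the endpoints differ by at most $2\pi\kappa+CR^{-\nu}$. For an entire solution in $\{r\ge R\}$, the limits of $\theta$ differ by at least $2\pi\kappa-CR^{-\nu}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{virial}, along an arc in $\{r\ge R\}$ the function $\cos\chi$ crosses $[-\frac12,\frac12]$ at most once, upwards, and in a $\tau$-interval of length at most $4/\mu$. Outside this interval $|(\log r)'|\ge\frac12$. This proves the assertions on $r$. It also shows that, along such an arc,
\begin{equation}\label{integ}
\int r^{-\lambda}\,d\tau\le\Big(\frac4\mu+\frac4\lambda\Big)R^{-\lambda}\qquad\text{for every }\lambda>0 .
\end{equation}
Since $(r^\mu\sin\chi)'=r^\mu\varepsilon\cos\chi=O(r^{\mu-\nu})$, we get $|\sin\chi|\le C(R/r)^\mu$ in case (a). One more application of \eqref{integ} gives \eqref{tail}.

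For (b), note that $(\mu\theta+\chi)'=\varepsilon$ and that $I=\int|\varepsilon|\,d\tau\le CR^{-\nu}$. If $\cos\chi$ does not vanish on the arc, then $\chi$ changes by at most $\pi$. Otherwise we may assume, after a reflection, that $\chi=\pi/2$ at some instant. Then $\chi\in(\frac\pi2,\frac{3\pi}2)$ before this instant and $\chi\in(-\frac\pi2,\frac\pi2)$ after it. Since $\chi'\ge-|\varepsilon|$ where $\sin\chi\le0$, we have $-I\le\chi\le\pi+I$. As $\pi/\mu=2\pi\kappa$, the upper bound follows. Along an entire solution $\cos\chi$ goes from $-1$ to $1$, so $\chi$ changes by at least $\pi$. This gives the lower bound.
\end{proof}

By \eqref{tail}, the angle $\theta_\infty$ depends continuously on the initial data. For $U=V$ it also depends continuously on the masses, even when some of them tend to zero, because $K$ and $C$ can be chosen uniformly.

\begin{lemma}\label{leej}
Along a parabolic solution ejected from $c_i$, the angle $\theta$ has a finite limit $\psi$ and $\sin\chi\to0$ as $r\to0$. Moreover, $r$ increases until it reaches $r_0$. For each $\psi$ there is exactly one such solution.
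\end{lemma}

\begin{proof}
By \eqref{virial}, $\cos\chi>\frac12$ as long as $r\le r_0$; otherwise $r$ could not tend to $0$ in the past. Use $s=\log r$ as the independent variable, and put $y=\sin\chi$. Then $dy/ds=-\mu y+\varepsilon$ and $d\theta/ds=y/\sqrt{1-y^2}$. Since $y$ is bounded,
$$
y(s)=\int_{-\infty}^se^{-\mu(s-u)}\varepsilon\,du=O(e^{\alpha s}),\qquad
\theta(s)=\psi+\int_{-\infty}^s\frac{y}{\sqrt{1-y^2}}\,du .
$$
Conversely, fix $\psi$ and substitute the second formula into the first. The derivatives of $\varepsilon$ in $\theta,y$ are $O(e^{\alpha s})$. Hence, for $A$ large and $s_0$ sufficiently negative, we obtain a contraction of the ball of radius $A$ for the norm $\sup_{s\le s_0}e^{-\alpha s}|y(s)|$.
\end{proof}

\subsection{The universal covering and its completion}\label{sscover}
Choose disjoint half-lines $\ell_i$ issuing from the centres, with distinct directions. For instance, let them point away from a generic point. In $\Hy$, choose $2N$ half-planes, grouped in pairs, whose closures are disjoint except that the two in each pair share one ideal point. Let $\Gamma$ be the free group generated by the $N$ parabolic maps which pair their boundaries. The complement of the half-planes is a fundamental polygon. We identify it with $D$ cut along the $\ell_i$, preserving the orientation and in such a way that small circles around the centres become horocycles. This is the identification used in the Introduction.

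Lift $g$ to $\Hy$, and let $(X,d)$ be the metric completion. From now on, geodesics and distances refer to $d$. By \eqref{cone}, $g$ is complete at infinity. Also, each component of the preimage of $\{0<|x-c_i|\le s\}$ is a horoball of diameter $O(s^\mu)$: one can go radially towards the centre, turn at negligible cost, and come back. Thus the completion adds exactly one point for each $v\in P$, and these points are uniformly separated. We write $X=\Hy\cup P$. The inclusion $X\subset\overline\Hy$ is continuous. Near each $v\in P$ we fix a continuous determination of $\theta$, so that $T_v$ adds $2\pi$ to it.

We shall use the following facts on complete CAT(0) spaces, from \cite[Part II]{BH}.
\begin{itemize}
\item[(H1)] A complete length space is CAT(0) if and only if it satisfies the four-point condition, which is a closed condition on the six distances between four points (1.11). Complete simply connected Riemannian manifolds of nonpositive curvature are CAT(0) (1A.6 and 4.1).
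\item[(H2)] Two points are joined by a unique geodesic $[p,q]$, and local geodesics are geodesics (1.4). The distance between two geodesics is convex (2.2). The angle between two geodesics issuing from a point is at most any comparison angle, and it is the limit of these (3.1). In particular, their union is a geodesic exactly when the angle is $\pi$.
\item[(H3)] Given a ray and a point, exactly one ray from that point is \emph{asymptotic} to the given one, that is, stays at bounded distance from it (8.2). Two lines at bounded distance from each other bound a flat strip (2.13).
\item[(H4)] On asymptotic classes of rays, $\angle(a,b)=\sup_p\angle_p(a,b)$ is a metric. For unit speed representatives, $2\sin\frac12\angle(a,b)=\lim_{t\to\infty}d(\rho_a(t),\rho_b(t))/t$. If $\angle_p(a,b)=\angle(a,b)<\pi$, the two rays from $p$ bound a flat sector (9.5, 9.8 and 9.9).
\end{itemize}

\begin{theorem}\label{thbolza}
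Assume \eqref{curv}. Then $X$ is CAT(0). Every lifted parabolic arc is a geodesic, and every geodesic segment is a finite union of such arcs, joined at points of $P$. The angle at $v\in P$ between the geodesics ejected at the angles $\psi$ and $\psi'$ is
\begin{equation}\label{angle}
\min\{\pi,\ \mu|\psi-\psi'|\}.
\end{equation}
In particular, their union is a geodesic if and only if $|\psi-\psi'|\ge2\pi\kappa$.
\end{theorem}

\begin{proof}
For $\eta>0$ let $g_\eta=2(U+\eta\sum_i|x-c_i|^{-2})|dx|^2$. This metric is complete on $\R^2\setminus\Sigma$. Its curvature is nonpositive, because a sum of functions with subharmonic logarithm has subharmonic logarithm. Hence the distance $d_\eta$ that it induces on $\Hy$ is CAT(0). We have $d_\eta\ge d$, and the $g_\eta$-length of each smooth path in $\Hy$ tends to its $g$-length as $\eta\to0$. So $d_\eta\to d$ pointwise, and (H1) shows that $X$ is CAT(0).

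The description of the geodesics follows from (H2) and the uniform separation of $P$. By \eqref{cone}, distances between points near $v$ agree, up to a constant and a factor $1+o(1)$, with those of the flat cone $d\varrho^2+\mu^2\varrho^2d\theta^2$, $\theta\in\R$. In this cone, distances are given by the law of cosines with the angle $\min\{\pi,\mu|\theta-\theta'|\}$. Together with Lemma \ref{leej}, this gives \eqref{angle}.
\end{proof}

Thus the Bolza problem has at most one parabolic solution in each homotopy class. We record three further consequences.

First, $X$ contains no flat strip or sector of positive width, since the curvature is negative on $\Hy$. Second, the part $X_R$ of $X$ above $\{|x|\le R\}$ is convex for $R\ge K$, by Lemma \ref{leinf}(a). Third, lifted entire parabolic solutions are exactly the lines of $X$ which avoid $P$. Indeed, the length of a solution is $\int2U\,dt$. If this were finite on a time half-line, the solution would be bounded there and $U$ would be bounded away from zero, a contradiction. Conversely, horoballs are bounded, so a ray covers an infinite length in a region where $U$ is bounded. This takes an infinite time.

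\section{Entire parabolic solutions}\label{sez3}

Throughout this section we assume \eqref{curv}.

\subsection{Asymptotic directions and itineraries}
We first identify the classes of asymptotic rays with the points of $E$.

A \emph{tile} is the closure in $\overline\Hy$ of a translate of the fundamental polygon. A \emph{side} is the closure of a lift of some $\ell_i$. The \emph{fan} $\Phi_v$ is the union of the sides ending at $v\in P$. In the coordinate $z_v$, the fan cuts $\overline\Hy$ into vertical half-strips, each containing one tile with vertex $v$ (apart from its two sides at $v$).

A \emph{chain} is a sequence $F_0,v_1,F_1,v_2,\dots$ in which $v_n$ is a common vertex of two different tiles $F_{n-1},F_n$, and $v_{n+1}\ne v_n$. Let $W_n$ be the component of $\overline\Hy\setminus\Phi_{v_n}$ which contains $v_{n+1}$. Then $\overline W_{n+1}\subset W_n$. Each $W_n$ is bounded by two sides, and the Euclidean diameters of distinct sides tend to zero. So the $W_n$ shrink to a point. This point lies in no tile, hence it belongs to $E\setminus\Omega$. Conversely, a point of $E\setminus\Omega$ lies in no tile, and it selects step by step a unique chain starting from a given $F_0$.

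The intersection of a tile or a side with $X_K$ is compact in $X$, and the $\ell_i$ have disjoint simply connected neighbourhoods. Hence there are $B,\delta>0$ such that, for $v\ne w$,
\begin{equation}\label{fans}
d(v,p)\le B\quad\text{for }p\in\Phi_v\cap X_K,\qquad d(\Phi_v\cap X_K,\Phi_w\cap X_K)\ge\delta .
\end{equation}
Since $X_K$ is convex, counting the fans crossed by $[p,q]$ gives, for $1\le j<n$,
\begin{equation}\label{depth}
p\in W_n\cap X_K,\quad q\in X_K,\quad d(p,q)<j\delta\quad\Longrightarrow\quad q\in W_{n-j}.
\end{equation}

\begin{lemma}\label{leends}
Every ray of $X$ converges in $\overline\Hy$ to a point of $E$, which lies in $\Omega$ if and only if the projection of the ray is unbounded. Every point of $E$ is obtained in this way. Two rays have the same limit if and only if they are asymptotic.
\end{lemma}

\begin{proof}
By Lemma \ref{leinf}(a), a ray either escapes or eventually stays in $X_K$, and rays of different kinds are not asymptotic. Note also that, by convexity, two rays $\rho,\rho'$ are asymptotic as soon as $d(\rho(s_n),\rho'(s_n'))$ is bounded for some $s_n,s_n'\to\infty$.

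\emph{Escaping rays.} Such a ray converges to a point $a\in\Omega$. By \eqref{cone} and \eqref{tail}, it stays at bounded distance from the lifted radial half-line ending at $a$. So two escaping rays with the same limit are asymptotic. Conversely, two asymptotic escaping rays eventually lie in the same component of $X\setminus X_K$, and their polar angles differ by $O(r^{-\mu})$. So they have the same limit. Finally, consider the solution leaving $\{r=K\}$ radially at the angle $\theta_0\in\R$. The map $\theta_0\mapsto\theta_\infty$ is continuous and $\theta_\infty-\theta_0$ is bounded. Hence this map is onto, and every point of $\Omega$ is a limit.

\emph{Rays in $X_K$.} Such a ray eventually avoids any given tile or fan. After leaving $F_0$ for the last time, it stays beyond a side of $F_0$, which ends at some vertex $v_1$. After leaving $\Phi_{v_1}$ for the last time, it stays in one half-strip, which determines $F_1$. Continuing in this way, we obtain a chain such that the ray eventually lies in each $W_n$. So the ray converges to a point of $E\setminus\Omega$. By \eqref{depth}, asymptotic rays have the same limit. Two rays with the same limit both cross $\Phi_{v_n}$ for all large $n$, so they are asymptotic by \eqref{fans}.

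It remains to construct a ray for a given chain. Put $t_n=d(v_1,v_n)\ge(n-1)\delta$, and let $\sigma_m$ be the unit speed parametrization of $[v_1,v_m]$. For $m$ large compared with $n$, this segment crosses $\Phi_{v_n}\cap X_K$, so $d(\sigma_m(t_n),v_n)\le2B$. By convexity,
$$
d(\sigma_m(t),\sigma_{m'}(t))\le4Bt/t_n\qquad\text{for }t\le t_n\text{ and }m,m'\text{ large}.
$$
Thus $\sigma_m$ converges to a ray $\rho$ in $X_K$ with $d(\rho(t_n),v_n)\le2B$. By \eqref{depth}, the limit of $\rho$ is the point defined by the chain.
\end{proof}

By (H3), each $p\in X$ is therefore joined to each $a\in E$ by a unique ray $[p,a)$. If $a,c$ lie in the same component of $\Omega$, then
\begin{equation}\label{tits}
\angle(a,c)\le\mu|\theta(a)-\theta(c)| .
\end{equation}
Indeed, join the two rays by a radial arc followed by a circular one. By \eqref{cone} and Lemma \ref{leinf}(a), this gives $d(\rho_a(t),\rho_c(t))\le(\mu|\theta(a)-\theta(c)|+o(1))t$. So (H4) gives \eqref{tits} with $2\sin\frac12\angle(a,c)$ on the left. Subdividing the interval between $a$ and $c$ yields \eqref{tits} itself.

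\subsection{Passing to the limit: a generalized solution}

\begin{proposition}\label{prline}
Two points $a,b\in E$ are the ends of a line of $X$ if and only if $(a,b)$ is not short. The line is unique.
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{leends} and (H3), since there are no flat strips.

The two halves of a line are not asymptotic, so its ends are distinct. Suppose that they form a short pair. Let $c\in\Omega$ be their angular midpoint, and let $p$ be a point of the line. By \eqref{tits}, both $\angle(a,c)$ and $\angle(c,b)$ are at most $\pi/2$. On the other hand,
$$
\pi=\angle_p(a,b)\le\angle_p(a,c)+\angle_p(c,b)\le\angle(a,c)+\angle(c,b).
$$
Hence $\angle_p(a,c)=\angle(a,c)=\pi/2$. Then (H4) produces a flat sector, which is impossible.

Now let $(a,b)$ be a pair which is not short. Choose rays $\rho_a,\rho_b$ with these limits, and put $a_n=\rho_a(n)$, $b_n=\rho_b(n)$. We claim that, for large $n$, the segments $[a_n,b_n]$ meet a fixed compact subset of $X$.

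Suppose first that $a\in\Omega$; the case $b\in\Omega$ is symmetric. If the minimum of $|x|$ on $[a_n,b_n]$ tended to infinity along a subsequence, then $b$ would lie in the component of $\Omega$ containing $a$. By Lemma \ref{leinf}(b), the pair would be short. So all the segments meet $X_R$ for some $R\ge K$. The first point of $[a_n,b_n]$ in $X_R$ lies on the boundary of the component of $X\setminus X_R$ containing $a_n$. By Lemma \ref{leinf}(b) again, its polar angle is bounded. This proves the claim in this case.

If $a,b\notin\Omega$, take a set $W_j$ of the chain of $a$ with $b\notin\overline W_j$. For large $n$, the segment lies in $X_K$ and crosses one of the two sides bounding $W_j$. The claim follows again.

Along a subsequence, we thus have points $p_n\in[a_n,b_n]$ converging to some $p\in X$. The points $a_n$ stay at bounded distance from $[p,a)$. By convexity, $[p_n,a_n]\to[p,a)$ uniformly on bounded parameter intervals. In the same way $[p_n,b_n]\to[p,b)$. So the union of these two rays is a limit of geodesics, and hence a line.
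\end{proof}

\subsection{Avoiding collisions}
Fix $v\in P$. For $a\in\partial\Hy\setminus\{v\}$, let $\sigma_a$ be the geodesic from $v$ to $a$. It is a segment if $a\in P$ and a ray otherwise. A maximal ejection solution from $v$ is a geodesic. If its length is finite it ends at another point of $P$, and otherwise Lemma \ref{leends} applies. So $e_v(\psi)$ is well defined.

\begin{lemma}\label{lemono}
The function $z_v\circ e_v$ is strictly increasing, and $\varphi_v(a)$ is the angle at which $\sigma_a$ is ejected from $v$. Moreover, $\varphi_v$ is a nondecreasing function of $z_v(a)$, and $\varphi_v(T_va)=\varphi_v(a)+2\pi$.
\end{lemma}

\begin{proof}
Let $\psi(a)$ be the ejection angle of $\sigma_a$, and suppose that $\psi(a)<\psi(b)$. By uniqueness of geodesics, the closures of $\sigma_a$ and $\sigma_b$ in $\overline\Hy$ meet only at $v$. For small $s$, each of them crosses the horocycle $\{r=s\}$ around $v$ exactly once. This follows from Lemma \ref{leej}, because the horoball lies within distance $O(s^\mu)$ of $v$. The crossing point of $\sigma_a$ has the smaller angle $\theta$, so it lies to the left in the coordinate $z_v$.

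After the crossings, the two curves are disjoint arcs joining the two edges of the closed horizontal strip between the horocycle and the real axis. Their endpoints therefore have the same order on both edges, that is, $z_v(a)<z_v(b)$.

So $\psi(a)$ is nondecreasing in $z_v(a)$. Clearly $\psi(e_v(\psi_0))=\psi_0$ for every $\psi_0$. Hence $z_v\circ e_v$ is strictly increasing, and $\psi(a)$ equals the supremum in \eqref{defphi}. The last formula holds because $T_v$ is an isometry of $X$.
\end{proof}

In particular, for every integer $k\ge0$,
\begin{equation}\label{sandwich}
\begin{aligned}
|a-b|_v\le k&\ \Longrightarrow\ |\varphi_v(a)-\varphi_v(b)|\le2\pi k,\\
|a-b|_v\ge k&\ \Longrightarrow\ |\varphi_v(a)-\varphi_v(b)|\ge2\pi k.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmain}]
The assertions on ends and uniqueness follow from Lemma \ref{leends} and Proposition \ref{prline}, and short pairs are not realized. Let $(a,b)$ be a pair which is not short, and let $L$ be its line. By uniqueness, $L$ passes through $v$ if and only if $\sigma_a\cup\sigma_b$ is a line. By Theorem \ref{thbolza} and Lemma \ref{lemono}, this happens if and only if $|\varphi_v(a)-\varphi_v(b)|\ge2\pi\kappa$. This proves (i), and (iii) follows from \eqref{sandwich}.

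Now let $\kappa=k$. By (i) and \eqref{sandwich}, the inequalities $|a-b|_v<k$ are necessary. Suppose that $(a,b)$ is bouncing. Then $[v_j,v_{j+1}]$ is the image of $[v_j,v_{j-1}]$ under $T_{v_j}^{\pm k}$. So these segments have the same length, and they meet at the angle $\pi$ by \eqref{angle}. Their union is a line from $a$ to $b$ through points of $P$. Hence the pair is not realized.

Conversely, assume that $|a-b|_v<k$ for every $v$, and that $L$ meets $P$. At any $v\in L\cap P$, the ejection angles of the two halves of $L$ differ by at least $2\pi k$. By \eqref{sandwich}, they differ by exactly $2\pi k$. By the uniqueness in Lemma \ref{leej}, the two maximal collision-free arcs of $L$ issuing from $v$ are images of each other under $T_v^{\pm k}$. If they were rays, we would have $b=T_v^{\pm k}a$, that is, $|a-b|_v=k$. So both end at points of $P$. Repeating the argument at these points, we find that $L\cap P$ is a bi-infinite sequence with $v_{j+1}=T_{v_j}^{\pm k}v_{j-1}$. Thus $(a,b)$ is bouncing, and (ii) is proved.
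\end{proof}

\subsection{Conclusion}\label{ssconc}
Two pairs of points of $\partial\Hy$ are \emph{linked} if the four points are distinct and alternate. Paths in $\overline\Hy$ joining linked pairs must meet.

\begin{proof}[Proof of Theorem \ref{thsimple}(i)--(ii)]
Let $a,b$ be the ends of a lift of $\gamma$. They lie in different components of $\Omega$. Otherwise $\gamma$ would be homotopic to a path in $\mathbb S^1$, and after closing it along $\mathbb S^1$ it would have the same winding number around all the centres. In particular, $(a,b)$ is not short.

If $|a-b|_v>1$, then $(a,b)$ and $(T_va,T_vb)$ are linked, so $\gamma$ intersects itself. Hence $|a-b|_v\le1$ for every $v$. Equality holds for some $v$ exactly when $\xi^-=\xi^+$ and the loop $\gamma$ is freely homotopic to a small circle around a centre. For a simple loop, this means that it encloses exactly one centre. Since $\kappa=1$ for $\alpha=1$ and $\kappa>1$ for $\alpha>1$, Theorem \ref{thmain}(ii)--(iii) gives the assertions on existence and uniqueness in (i).

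Suppose that the solution intersects itself, so that two of its lifts meet. Their traces are different, because $\Gamma$ is torsion-free and acts freely on $\Omega$. By uniqueness of geodesics and of rays, they cross exactly once, transversally, and have no common end. So their ends are linked. Then the corresponding lifts of $\gamma$ meet, a contradiction. This proves (i).

For (ii), choose a self-intersection free path $\gamma$ realizing the partition. If $\xi^-=\xi^+$ and $N\ge3$, choose it so that it encloses a part with at least two centres. Apply to $\gamma$ the $j$-th power of a Dehn twist supported in a collar of $\mathbb S^1$. The new path is self-intersection free and realizes the same partition. Its ends are obtained by shifting $a$ and $b$ by the angle $2\pi j$ along their components of $\Omega$.

These classes are pairwise distinct. Indeed, an element of $\Gamma$ which preserves two components of $\Omega$ fixes their endpoints. There are at least three such endpoints, so the element is the identity. By (i), each class contains a self-intersection free solution. It has the same winding numbers as the path, so it realizes the partition. Finally, if $\alpha=1$, $N=2$ and $\xi^-=\xi^+$, every separating simple loop encloses exactly one centre, and (i) excludes it.
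\end{proof}

\section{Branched coverings and sharpness}\label{sez4}

\subsection{Regularizable exponents}
For $k\ge2$, let $\Gamma_k$ be the normal subgroup of $\Gamma$ generated by the elements $T_v^k$, and let $Y_k=X/\Gamma_k$. This is the simply connected covering of the plane branched with order $k$ over each centre. With the lifted Jacobi metric, it is a complete and locally compact length space. Its deck group is the free product of $N$ copies of $\Z_k$, in which a loop along $\mathbb S^1$ has infinite order. Hence the components of the preimage of $\{|x|>K\}$ are the same as in $X$. The classes modulo $k$ are the orbits, under the deck group, of pairs in $\Omega/\Gamma_k$.

In the local coordinate $\zeta$ given by $x-c_i=\zeta^k$, the metric is
\begin{equation}\label{lc}
2k^2\Big(\frac{m_i}\alpha|\zeta|^{2k\mu-2}+|\zeta|^{2k-2}U_i(c_i+\zeta^k)\Big)|d\zeta|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmod}]
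Here $k\mu=1$, so \eqref{lc} is smooth. Its curvature is negative away from the branch points. Hence $Y_k$ is CAT(0), and it has no flat strips or sectors. The parts of Lemma \ref{leends} and Proposition \ref{prline} concerning ends in $\Omega$ use only these properties and Lemma \ref{leinf}. They show that two points of $\Omega/\Gamma_k$ are joined by a line if and only if they are not the image of a short pair, and that the line is unique.

This line projects to a solution unless it meets a branch point. If it does and $k$ is even, it is invariant under the deck transformation $\zeta\mapsto-\zeta$, and so $\xi^+=\xi^-$. For any $k$, each of the countably many branch points lies on exactly one line with a given initial end. This excludes only countably many directions $\xi^+$.
\end{proof}

\subsection{Removing the curvature assumption}

\begin{proof}[Proof of Theorem \ref{thgen}]
We start with a topological fact:
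\begin{itemize}
\item[$(*)$] if $(a',b')$ is homotopic to $(a,b)$ modulo $2k$, and $|a'-b'|_v<k$ for every $v$, then the two pairs define the same homotopy class.
\end{itemize}
To prove it, consider \eqref{eqmain} with the same centres, unit masses and the exponent $2-1/k$. For this auxiliary problem $(a,b)$ is not short, because $k\le\kappa$. So it is realized, by Theorem \ref{thmain}(ii). By Theorem \ref{thmod}, its class modulo $2k$ contains no short class and only one solution. Hence $(a',b')$ is realized too, and by the same solution. This proves $(*)$.

Next, two points $a',b'$ in the same component of $\Omega$ satisfy $|a'-b'|_v<1$ for every $v$. Otherwise the $T_v$-translates of the interval between them would cover $\partial\Hy\setminus\{v\}$, although this set contains points of $P$. By $(*)$, the image $(\bar a,\bar b)$ of $(a,b)$ in $\Omega/\Gamma_{2k}$ is therefore not the image of a pair which is short for $U$.

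In $Y_{2k}$, with the Jacobi metric of $U$, take shortest paths between the points of radius $n$ on the radial half-lines ending at $\bar a$ and $\bar b$. As in Proposition \ref{prline}, Lemma \ref{leinf}(b) shows that they all meet $\{r\le R\}$ for some $R\ge K$. It also shows that their first and last points there lie in a compact set. The portions between these points have bounded length, by minimality. The two outer portions satisfy \eqref{tail} uniformly in $n$. Hence a subsequence converges to a distance-minimizing line $\bar L$ from $\bar a$ to $\bar b$.

This line avoids the branch points. If $\kappa>k$, their total cone angle is $2\pi k/\kappa<2\pi$, and by \eqref{cone} any path through them can be shortened. If $\kappa=k$, the metric \eqref{lc}, with $2k$ in place of $k$, is smooth. A line through a branch point would then have $\xi^-=\xi^+$, as above.

Let $L\subset\Hy$ be a lift of $\bar L$, with ends $a',b'$. Suppose that $|a'-b'|_v>k$ for some $v$. Then $L$ meets $T_v^kL$. Let $\iota$ be the involution of $Y_{2k}$ induced by $T_v^k$. The lines $\bar L$ and $\iota\bar L$ share a point $p$, and hence also the point $\iota p\ne p$. Two minimizing lines with two common points coincide, by the classical corner argument of Morse \cite{Mor}. So $\iota$ acts on $\bar L$ as an isometric involution, and it has a fixed point there. This is impossible, since $\iota$ fixes only branch points. The equality $|a'-b'|_v=k$ is excluded by $\xi^-\ne\xi^+$. By $(*)$, the solution lies in the class of $(a,b)$.

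Two distinct lifts of this solution to $\Hy$ project to minimizing lines, so they meet at most once, and transversally. They have no common end, because $\xi^-\ne\xi^+$. The remaining assertions now follow as in Subsection \ref{ssconc}.
\end{proof}

\subsection{Weak singularities}

\begin{proof}[Proof of Theorem \ref{thsimple}(iii)]
Let $\alpha<1$, so that $\pi<2\pi\kappa<2\pi$. Put $c_j=(j-1,0)$ and $m_1=1$, and let $S=[0,+\infty)\times\{0\}$. Arguing by contradiction, suppose that there are entire parabolic solutions $x_n$, corresponding to $m_2=\dots=m_N=1/n$, whose two asymptotic directions both tend to $(1,0)$. Since $2\pi\kappa\notin2\pi\Z$, Lemma \ref{leinf}(b) shows that $\min|x_n|$ is bounded.

A parabolic solution of the limiting one-centre problem is either radial, or it sweeps an open interval of angles of length $2\pi\kappa<2\pi$. Suppose that it passes through a point outside $S$. Then, in at least one time direction, it escapes without meeting $S$, with an asymptotic direction different from $(1,0)$. By continuous dependence, the curves $x_n$ can therefore accumulate only on $S$. It follows that their velocities become horizontal at accumulation points in $S\setminus\Sigma$; otherwise a limiting solution would leave $S$.

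Let $t_n$ minimize the first coordinate of $x_n$. By \eqref{tail}, outside a fixed large ball $x_n$ lies in a narrow sector around $S$. So the points $x_n(t_n)$ are bounded. The velocity at $t_n$ is vertical, and hence $x_n(t_n)\to c_j$ for some $j$, along a subsequence. Consider the maximal arc of $x_n$ through $x_n(t_n)$ in the disc $\{|x-c_j|\le\frac12\}$. By the choice of $t_n$, both of its endpoints tend to $c_j+(\frac12,0)$.

Lift this arc to a geodesic $[p_n,q_n]$ of the corresponding space $(X,d_n)$, in the component of the preimage of the disc adjacent to some $v\in P$. There are integers $w_n$ with $d_n(q_n,T_v^{w_n}p_n)\to0$. The length of the arc and $d_n(v,p_n)$ are bounded away from zero. Since the arc is minimizing, $w_n\ne0$ for large $n$. By (H2), the angle at $v$ between $[v,q_n]$ and $[v,T_v^{w_n}p_n]$ tends to zero. By \eqref{angle}, the ejection angles of $[v,p_n]$ and $[v,q_n]$ then differ by at least $2\pi-o(1)>2\pi\kappa$. So $[p_n,q_n]$ passes through $v$, a contradiction.
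\end{proof}

\subsection{Non-integer values of $\kappa$}

\begin{proposition}\label{prflip}
Let $\kappa\notin\Z$, and fix the centres and $m_1$. If $m_2,\dots,m_N$ are small enough, there is a continuous family $(a,b_s)\in\Omega^2$, $s\in[0,1]$, with the following properties. The directions below $a$ and $b_s$ are distinct for every $s$. The pair $(a,b_0)$ is realized. The pair $(a,b_1)$ is neither short nor realized.
\end{proposition}

\begin{proof}
Take $c_1=0$. Since $\kappa\notin\Z$, we can choose $\psi$ and $\eta>0$ such that the two sectors of half-opening $3\eta$ around the directions $\psi$ and $\psi+2\pi\kappa$ are disjoint and contain no other centre. When $m_2=\dots=m_N=0$, the ejection solutions from $c_1$ are radial. Moreover, there is a parabolic solution sweeping the angles from $\psi$ to $\psi+2\pi\kappa$ and contained in the union of the two sectors with a small disc around $c_1$.

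By continuous dependence, also in the fixed point problem of Lemma \ref{leej}, these solutions persist for small masses. We obtain a realized pair $(a,b_0)$ with angles $\psi+o(1)$ and $\psi+2\pi\kappa+o(1)$. For a suitable $v$ above $c_1$, the points $e_v(\psi+\eta)$ and $e_v(\psi+2\pi\kappa+\eta)$ lie in the components of $\Omega$ containing $a$ and $b_0$, respectively. Their angles are $\psi+\eta+o(1)$ and $\psi+2\pi\kappa+\eta+o(1)$.

Slide $b_0$ along its component to the point $b_1$ with angle $\psi+2\pi\kappa+2\eta$. By Lemma \ref{lemono}, $\varphi_v(a)\le\psi+\eta$ and $\varphi_v(b_1)\ge\psi+2\pi\kappa+\eta$. So a line through $v$ joins $a$ to $b_1$. By Proposition \ref{prline}, the pair $(a,b_1)$ is neither short nor realized.
\end{proof}

The classes of $(a,b_0)$ and $(a,b_1)$ are mapped to each other by a homeomorphism of $D$ which fixes the centres and is isotopic to the identity relative to them. Hence, for non-integer $\kappa$, no topological condition can replace \eqref{crit}.

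\begin{thebibliography}{99}

\bibitem{Bar} S. Baranzini, \emph{Non-integrability of $n$-centre billiards}, arXiv:2508.07078.

\bibitem{BC} S. Baranzini and G. M. Canneori, \emph{Chaotic phenomena for generalised $N$-centre problems}, arXiv:2307.09098.

\bibitem{BC2} S. Baranzini and G. M. Canneori, \emph{Scattering dynamics and chaotic motions in a relativistic two-centre problem}, arXiv:2607.20099.

\bibitem{BK} S. Bolotin and V. Kozlov, \emph{Topological approach to the generalized $n$-center problem}, Russian Math. Surveys 72 (2017); arXiv:1705.04671.

\bibitem{BDP} A. Boscaggin, W. Dambrosio and D. Papini, \emph{Parabolic solutions for the planar $N$-centre problem: multiplicity and scattering}, arXiv:1704.01307.

\bibitem{BDT} A. Boscaggin, W. Dambrosio and S. Terracini, \emph{Scattering parabolic solutions for the spatial $N$-centre problem}, Arch. Ration. Mech. Anal. 223 (2017); arXiv:1602.02897.

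\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cas} R. Castelli, \emph{Topologically distinct collision-free periodic solutions for the $N$-center problem}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem{CY} K.-C. Chen and G. Yu, \emph{Marchal-type lemmas for the restricted $(N+1)$-body problem with their applications}, arXiv:2610.22849.

\bibitem{KK} M. Klein and A. Knauf, \emph{Classical planar scattering by Coulombic potentials}, Springer, 1992.

\bibitem{LY} J. Lie and G. Yu, \emph{Hyperbolic scattering in the planar $n$-body problem with homogeneous strong force potentials}, arXiv:2611.02781.

\bibitem{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, in Lecture Notes in Math. 1342, Springer, 1988.

\bibitem{Mon} R. Montgomery, \emph{Metric cones, $N$-body collisions, and Marchal's lemma}, arXiv:1804.03059.

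\bibitem{Mor} M. Morse, \emph{A fundamental class of geodesics on any closed surface of genus greater than one}, Trans. Amer. Math. Soc. 26 (1924).

\bibitem{ST} N. Soave and S. Terracini, \emph{Avoiding collisions under topological constraints in variational problems coming from celestial mechanics}, arXiv:1404.2490.

\bibitem{TWZ} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalizations of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom. 72 (2006); arXiv:math/0404226.

\bibitem{Yu} G. Yu, \emph{Periodic solutions of the planar $N$-center problem with topological constraints}, arXiv:1507.02883.

\end{thebibliography}

\end{document}
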